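\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\muT}{\mu^{\mathsf T}}

\begin{document}

\title{Stochastic Dynamics of Skyrmions on a Confining Racetrack:\\
Optimal Timing Precision and the Role of Edge Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skyrmion that carries a bit must stay on the racetrack and reach the detector on time. The existing first-passage theory under thermal and spin-current noise treats free diffusion, in which the skyrmion is eventually lost at an edge. Straight repulsive edges prevent the loss but multiply the long-distance variance of the arrival time by $1/\cos^2\theta$, where $\theta$ is the skyrmion Hall angle. We determine how much of this penalty is unavoidable. Within the stochastic Thiele equation, we optimize the variance over all static periodic tracks, with arbitrary edge shapes and potentials. We prove that the optimum exceeds the free-diffusion value by a relative amount of order $\lambda/w$. Here $w$ is the root-mean-square transverse spread and $\lambda$ is the ratio of the noise energy to the driving force. The lower bound holds for every track at any noise strength. The matching upper bound comes from a track with a scalloped edge, which we solve exactly. At typical parameters and a width of 150 nm, its variance is 2.5 times smaller than that of any straight confining track.
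\end{abstract}

\maketitle

Racetrack memories move information past a fixed detector by pushing magnetic textures with an electric current \cite{Parkin}. Skyrmions are attractive carriers because they are small and mobile \cite{Sampaio}. They also diffuse unusually slowly: the gyrotropic force reduces their diffusion coefficient by the factor $\cos^2\theta$, where $\theta$ is the skyrmion Hall angle \cite{Schutte,Miltat}.

Hlushchenko, Bratchenko, and Chechkin \cite{HBC} extended this diffusion coefficient to include spin-current noise and obtained the moments of the first-passage time (FPT). In their theory the Hall drift is cancelled by rotating the spin polarization \cite{Gobel}, and the skyrmion diffuses freely until it is absorbed at an edge. For their parameters this takes 28 ns on average, or about 2~$\mu$m of travel. Subsequent work has addressed domain walls in disordered tracks \cite{DW1,DW2} and skyrmions in synthetic antiferromagnets \cite{SAF}, the latter again without a confining force.

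Transport over longer distances requires confinement, which is known to remove the gyrotropic suppression of diffusion in a straight channel \cite{Miki}. Modulated edges can change the flow profile of skyrmions \cite{Raab}, so other shapes might do better. A general restriction is the thermodynamic uncertainty relation with a Lorentz force, found for a rotationally driven trap in Ref.~\cite{Chun} and proved for overdamped dynamics in Ref.~\cite{Park}. That relation contains no geometric information. It does not say whether a confining track can come close to it, or how wide such a track must be.

In this work we answer both questions. We extend the FPT moments of Ref.~\cite{HBC} to an arbitrary periodic track, prove a width-dependent lower bound on the FPT variance, and construct a track that matches the bound up to a constant in the correction term. Confinement therefore need not cost the factor $1/\cos^2\theta$. Its cost can be made inversely proportional to the transverse spread, and no smaller.

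The skyrmion center $\mathbf R=(X,Y)$ obeys the stochastic Thiele equation \cite{Thiele,HBC}, to which we add a potential $V$:
\begin{equation}\label{thiele}
\Gamma\dot{\mathbf R}+G\,\hat{\mathbf z}\times\dot{\mathbf R}=F\be-\nabla V+\mathbf f(t).
\end{equation}
Here $\Gamma=\alpha D$ is the friction, $G$ is the gyrocoupling, $\be$ is the unit vector along $x$, and $F>0$ is the longitudinal component of the drive. A transverse component $F_y$ is included in $V$ as $-F_yy$. The two noise sources combine into a Gaussian force with $\langle f_i(t)f_j(t')\rangle=2\Gamma\Theta\,\delta_{ij}\delta(t-t')$ and \cite{HBC}
\begin{equation}\label{Theta}
\Theta=k_BT+\frac{(1+\beta^2)E_{\rm ex}}{2E_F}\Big(eU\coth\frac{eU}{2k_BT}-2k_BT\Big),
\end{equation}
where $U$ is the voltage, $\beta$ is the ratio of the two spin-orbit torques, $E_{\rm ex}$ is the exchange splitting, and $E_F$ is the Fermi energy. We write
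\begin{equation}
\begin{gathered}
g=G/\Gamma=\tan\theta,\qquad m=\cos^2\theta,\\
v_0=F/\Gamma,\qquad \lambda=\Theta/F,
\end{gathered}
\end{equation}
and take $g>0$, which a reflection of $y$ can always arrange. The free diffusion coefficient is $\mathcal D=m\lambda v_0$.

By a \emph{track} we mean the region between two disjoint smooth simple curves that are periodic along $x$, together with a smooth potential of the same period $\ell$. The period, the shapes, and the size of $V$ are unrestricted. The curves are impenetrable walls. Their reaction is directed along the normal and enters Eq.~(\ref{thiele}) like any other force. Soft edges are described by $V$. We denote by $w$ the standard deviation of $Y$ in the steady state.

For any track, the mean and standard deviation of the FPT to a detector at $x=d$ behave for large $d$ as (Supplemental Material, Section I)
\begin{equation}\label{fpt}
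\langle\tau_x\rangle=\frac{d}{\nu v_0}+O(1),\qquad
\sigma_x=\frac{\sqrt{2Q\lambda d}}{v_0}+O(1).
\end{equation}
The velocity factor $\nu$ and the jitter factor $Q$ have the exact form
\begin{equation}\label{Qform}
\nu=\frac1{1+\delta},\qquad Q=m\,(1+\varepsilon)(1+\delta)^2 ,
\end{equation}
where $\delta$ and $\varepsilon$ are steady-state averages of squares. The resulting inequality $Q\ge m$ also follows from Ref.~\cite{Park} together with $\nu\le1$. The free-diffusion result of Ref.~\cite{HBC} is $Q=m$. Every straight track, with parallel walls and $V=V(y)$, has $Q=1$. The reason is that a wall which undoes a transverse fluctuation $\Delta y$ also shifts the skyrmion by $g\Delta y$ along the track.

Our main result concerns $Q_*(w)$, the infimum of $Q$ over all tracks with transverse spread at most $w$. For every $g>0$ and $w>0$,
\begin{equation}\label{main}
\boxed{\;\frac{c_g}{1+w/\lambda}\le\frac{Q_*(w)}{\cos^2\theta}-1\le\frac{C_g}{1+w/\lambda}\;}
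\end{equation}
with $c_g=10^{-5}\sin^2\theta\cos^2\theta$ and $C_g=26\,g(1+g)$. The constants are not optimized, but the dependence on $w$ is sharp. In particular, no confining track attains the free value, and confining tracks come arbitrarily close to it. Neither inequality assumes weak noise or a weak potential. The lower bound is proved in Section II of the Supplemental Material. It shows that the transverse gyrotropic flux in a beam of finite width must be balanced by a nonzero $\varepsilon+\delta$.

We now construct the track behind the upper bound, measuring lengths in $\lambda$ and energies in $\Theta$. Conformal maps are a classical tool for Hall transport \cite{Wick} and have been used for dispersion in corrugated channels without gyrotropy \cite{Mangeat}. Here we map the potential along with the walls. For $0\le\eta\le h$ and $0<s<1$, let
\begin{equation}\label{track}
\begin{split}
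x&=\xi+(s/k)\,e^{-k\eta}\sin k\xi,\\
y&=\eta-(s/k)\,e^{-k\eta}\cos k\xi,\\
V&=x-\xi-(g-\kappa)\eta .
\end{split}
\end{equation}
The lower wall is scalloped, with period $2\pi/k$. Away from it, the pattern decays and $V$ becomes the uniform transverse drive $F_y=(g-\kappa)F$. This is slightly less than the value $gF$ that cancels the Hall drift, so the skyrmion is pressed gently against the scallops.

Contact with the lower wall has two effects. The wall reaction advances the skyrmion through the gyrotropic force, and the corrugation delays it. The two cancel if
\begin{equation}\label{match}
s^2=\frac{mg\,(\kappa+2k)}{1-mg\kappa}\;\frac{1-e^{-\kappa h}}{1-e^{-(\kappa+2k)h}} .
\end{equation}
With this choice the steady state and the FPT coefficients can be found exactly (Supplemental Material, Section III). The density is proportional to $e^{-\kappa\eta}$, and
\begin{equation}\label{exact}
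\nu=1-mg\kappa,\qquad Q=m\,(1+\varepsilon_0+\varepsilon_1)/\nu^2 .
\end{equation}
Up to terms that are exponentially small in $kh$,
\begin{equation}\label{eps0}
\varepsilon_0=g^2\Big[\frac{\kappa\,(1-e^{-\kappa h})}{\kappa+4k}+\Big(1+\frac\kappa k\Big)e^{-\kappa h}\Big],
\end{equation}
while $\varepsilon_1$ is given by Eq.~(\ref{eps1}) and obeys $\varepsilon_1\le4g\kappa$. Once the upper wall is far enough away, every correction is of order $\kappa$ and the spread is of order $1/\kappa$. This gives the upper bound in Eq.~(\ref{main}).

\begin{table}[b]
\caption{\label{tab}Velocity and jitter factors for the parameters of Ref.~\cite{HBC}, at equal $F$ and $\Theta$. The entries are values of analytical formulas.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Track & Confined & $\nu$ & $Q$\\ \hline
Free diffusion \cite{HBC} & no & 1 & 0.157\\
Straight, any $V(y)$ and width & yes & 1 & 1\\
Scalloped, 150 nm wide & yes & 0.91 & 0.40\\
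Scalloped, $w\to\infty$ & yes & $\to1$ & $\to0.157$
\end{tabular}
\end{ruledtabular}
\end{table}

For the parameters of Ref.~\cite{HBC}, $g=2.32$, $v_0=64.4$ m/s, and $\lambda=10.0$ nm. Table~\ref{tab} includes a 150 nm track whose scallops have a period of 126 nm and an amplitude of 14 nm (Supplemental Material, Section IV). It gives up 9\% of the velocity and has a variance 2.5 times smaller than any straight track. In wider tracks the gain approaches $1+g^2=6.4$.

Two further consequences follow. First, Eqs.~(\ref{fpt}) and (\ref{Qform}) give $\sigma_x/\langle\tau_x\rangle\simeq\sqrt{2m(1+\varepsilon)\lambda/d}$. At large currents both $F$ and $\Theta$ grow linearly, so $\lambda$ saturates. The high-current plateau found in Ref.~\cite{HBC} is thus a floor for every track, and Eq.~(\ref{main}) shows that it can be approached without losing the skyrmion.

Second, if the landscape supplies the transverse force, the entire drive can point along the track. At equal current, the variance then approaches $\cos^3\theta$ times that of Ref.~\cite{HBC}. The corresponding ratio reported for synthetic antiferromagnets under thermal noise is $\tfrac12\cos\theta$ \cite{SAF}, which is larger whenever $g>1$. This option needs a potential drop of about $gFW$ across a track of full width $W$, several eV for the parameters above, so it is practical only at weaker drives.

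In summary, we found how the best timing precision of a confined, steadily driven skyrmion scales with its transverse spread, and we gave an exactly solvable track with that scaling. The results concern a rigid skyrmion, a uniform drive, and distances long enough for the skyrmion to explore the cross section. They have not been tested by micromagnetic simulation. Two mathematical questions remain. The optimal constant in Eq.~(\ref{main}) is unknown. In terms of the full width $W$, our bounds on the relative excess are of order $\lambda/W$ and $(\lambda/W)\ln(W/\lambda)$, and we do not know whether the logarithm is necessary.

\onecolumngrid
\section*{Supplemental Material}

Section I derives the FPT moments for a general track. Section II proves the lower bound in Eq.~(\ref{main}). Section III solves the scalloped track and proves the upper bound. Section IV evaluates the example in Table~\ref{tab}.

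Lengths, times, and energies are measured in units of $\lambda$, $\lambda/v_0$, and $\Theta$. Multiplying a planar vector by $i$ rotates it by $90^\circ$. The mobility and its transpose then act as
\begin{equation}
\mu=(1+ig)^{-1}=m(1-ig),\qquad \muT=m(1+ig),
\end{equation}
so that $\mathbf a\cdot\muT\mathbf a=m|\mathbf a|^2$ and $|\muT\mathbf a|=\sqrt m\,|\mathbf a|$ for any vector $\mathbf a$. Note that $mg=\sin\theta\cos\theta\le1/2$. ``Periodic'' always refers to the shift $x\to x+\ell$.

\section{I. First-passage-time moments on a periodic track}

Equation (\ref{thiele}) defines a diffusion that is reflected along $\mu\mathbf n$, where $\mathbf n$ is the inward normal of the wall. Its generator and boundary condition are
\begin{equation}\label{gen}
Lf=\mu(\be-\nabla V)\cdot\nabla f+m\nabla^2f,\qquad \mathbf n\cdot\muT\nabla f=0 .
\end{equation}
Modulo the period, the track is a compact domain with a smooth boundary, and the reflection is nowhere tangential. We use the following standard facts for this setting \cite{LS,GT}. The process is well defined. It has a unique stationary density $P$, which is smooth and positive up to the walls. The boundary-value problem for $L$ obeys the Fredholm alternative, its solutions are smooth, and its only periodic homogeneous solutions are constants.

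We normalize $P$ on one period and write $\E$ for the average over $P$. The steady current is $P\bu$, where
\begin{equation}\label{u}
\bu=\mu\nabla S,\qquad S=x-V-\ln P,\qquad \nabla\cdot(P\bu)=0,\qquad \bu\cdot\mathbf n=0 .
\end{equation}
Two consequences are $\bu\cdot\nabla S=|\bu|^2$, and $\E[\bu\cdot\nabla f]=0$ for periodic $f$. Direct differentiation gives
\begin{equation}\label{split}
P\,Lf=P\bu\cdot\nabla f+\nabla\cdot(P\muT\nabla f).
\end{equation}

Following the corrector method of homogenization theory \cite{BLP}, we seek a phase $\phi=x+\chi$, with $\chi$ periodic, that satisfies $L\phi=\nu$ and the boundary condition in Eq.~(\ref{gen}). Integrating Eq.~(\ref{split}) over one period gives the solvability condition $\nu=\E u_x$. Let $\bp=\nabla\phi$. Multiplying Eq.~(\ref{split}) by any periodic Lipschitz function $H$ and integrating by parts, we obtain
\begin{equation}\label{weak}
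\E[H(\bu\cdot\bp-\nu)]=\E[\nabla H\cdot\muT\bp].
\end{equation}
Since $\chi$ and $S-x$ are periodic,
\begin{equation}\label{three}
\E[\bu\cdot\bp]=\E u_x=\E|\bu|^2=\nu .
\end{equation}
Here $\nu>0$, because $S$ increases by $\ell$ over a period and so $\bu$ cannot vanish identically. We define
\begin{equation}\label{defs}
\delta=\frac{\E|\bu-\be|^2}{\nu}=\frac1\nu-1,\qquad
\varepsilon=\frac{\E|\bp-\bu|^2}{\nu}=\frac{\E|\bp|^2}{\nu}-1,
\end{equation}
where the second form of each follows from Eq.~(\ref{three}).

Let the skyrmion start at $x=0$, and let $\tau$ be the FPT to $x=d$. By It\^o's formula,
\begin{equation}
\phi(\mathbf R_t)=\phi(\mathbf R_0)+\nu t+M_t ,
\end{equation}
where $M$ is a martingale with quadratic variation $2m\int_0^t|\bp|^2dt'$. The wall term vanishes by the boundary condition. Stopping at $\min(\tau,t)$ and letting $t\to\infty$ shows that $\nu\langle\tau\rangle\le d+2\max|\chi|$. As $\bp$ is bounded, optional stopping applies to $M$ and to its square. We have $\nu\tau=d-M_\tau+O(1)$, with a remainder bounded by $2\max|\chi|$, and hence $\langle\tau\rangle=d/\nu+O(1)$.

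The equation $Lf=|\bp|^2-\E|\bp|^2$ has a bounded periodic solution that satisfies the boundary condition. Applying It\^o's formula to it gives $\langle M_\tau^2\rangle=2m\,\E|\bp|^2\langle\tau\rangle+O(1)$. Therefore
\begin{equation}
\sigma_x=\sqrt{2Qd}+O(1),\qquad Q=\frac{m\,\E|\bp|^2}{\nu^3}=m(1+\varepsilon)(1+\delta)^2 ,
\end{equation}
which proves Eqs.~(\ref{fpt}) and (\ref{Qform}).

On a straight track, $\phi=x-gy$ satisfies the boundary condition and $L\phi=1$ for every $V(y)$. Thus $\nu=1$ and $Q=m(1+g^2)=1$.

\section{II. Lower bound for an arbitrary track}

Put $Z=\varepsilon+\delta$. Since $Q/m\ge1+Z$, it suffices to prove
\begin{equation}\label{goal}
Z\ge10^{-5}\,\frac{(mg)^2}{1+w}.
\end{equation}
We may assume $\delta\le1$. The idea is to use a smoothed stream function of the steady current as the test function in Eq.~(\ref{weak}).

\subsection{The stream function}

Let $\rho=\ell P/\nu$ on the track and $\rho=0$ outside it. For periodic $f$, write $\I[f]=\ell^{-1}\int_0^\ell dx\int_{-\infty}^\infty dy\,f$. Then $\I[\rho f]=\E f/\nu$, and
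\begin{equation}\label{masses}
\I[\rho]=1+\delta,\qquad \I[\rho u_x]=1,\qquad \I[\rho|\bu-\be|^2]=\delta,\qquad \I[\rho|\bp-\bu|^2]=\varepsilon .
\end{equation}
By Eq.~(\ref{u}), there is a function $\Psi$ with $\nabla\Psi=i\rho\bu$ that is constant on each wall. We set $\Psi=0$ on the lower wall, which makes $\Psi$ periodic, and extend it by constants outside the track. It is then Lipschitz on the plane. Since $\I[\partial_y\Psi]=\I[\rho u_x]=1$, it equals 1 on and above the upper wall.

Inside the track, $\rho^{-1}(1+ig)\nabla\Psi=i\nabla S$ has zero divergence. This is an equation of the form $\nabla^2\Psi+\mathbf b\cdot\nabla\Psi=0$ with smooth $\mathbf b$. The strong maximum principle gives $0<\Psi<1$ in the interior.

On any closed disk, $\Psi$ attains its maximum on the boundary circle. Suppose that it does not. The maximum is then positive, and the set on which it is attained is compact and avoids the circle. The maximum cannot be 1, because the region $\{\Psi=1\}$ is connected and unbounded and would meet the circle. If it is less than 1, the set lies inside the track and is open by the strong maximum principle. This is impossible for a nonempty compact set. The same argument applies to the minimum.

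We can now use Lebesgue's classical oscillation estimate. Let $B_r(z)$ be the disk of radius $r$ about $z$, and let $b(z)\le1$ be the oscillation (maximum minus minimum) of $\Psi$ on $B_3(z)$. For $3\le r\le4$, $b(z)$ is at most the oscillation on $\partial B_r(z)$, which is at most $\frac12\oint_{\partial B_r(z)}|\nabla\Psi|$. Integration over $r$ yields
\begin{equation}\label{osc}
b(z)\le\frac12\int_{B_4(z)}|\nabla\Psi| .
\end{equation}

\subsection{Local averages}

Let $\overline f(z)$ be the average of $f$ over $B_1(z)$. Then $\I[\overline f]=\I[f]$ and $\I[\overline{f_1}f_2]=\I[f_1\overline{f_2}]$. Define
\begin{equation}
\bA=\overline{\nabla\Psi},\qquad N=\I[|\bA|^2],\qquad \gamma=\overline{\rho|\bu-\be|^2},\qquad \I[\gamma]=\delta .
\end{equation}
The divergence theorem gives $\bA=\pi^{-1}\oint(\Psi-\frac12)\,\mathbf n_{\rm out}\,dl$, so $|\bA|\le1$. The identity $\rho(1+|\bu|^2)=2\partial_y\Psi+\rho|\bu-\be|^2$, together with $|\nabla\Psi|=\rho|\bu|\le\rho(1+|\bu|^2)/2$, implies
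\begin{equation}\label{local}
\overline\rho\le2|\bA|+\gamma,\qquad \overline{|\nabla\Psi|}\le|\bA|+\gamma/2 .
\end{equation}

The quantity $N$ cannot be small in a narrow beam. By Chebyshev's inequality, at least $3/4$ of the probability lies within $2w$ of $\E y$. Integrating the first inequality in Eq.~(\ref{local}) over the band $|y-\E y|\le2w+1$, and using the Cauchy--Schwarz inequality, we get $\frac34(1+\delta)\le2\sqrt{2(2w+1)N}+\delta$. Since $\delta\le1$,
\begin{equation}\label{Nlow}
N\ge\frac1{32(2w+1)} .
\end{equation}

Our test function is the double average $H=\overline{\overline\Psi}$. It satisfies $0\le H\le1$ and $\nabla H=\overline{\bA}$. On $B_1(z)$, the values of $H$ are averages of $\Psi$ over subsets of $B_3(z)$, so $|H-\Psi|\le b(z)$ there. Hence
\begin{equation}
\I[\rho(H-\Psi)^2]\le\I[\overline\rho\,b^2]\le2\,\I[|\bA|b]+\delta .
\end{equation}
For $f\ge0$ we have $\int_{B_4(z)}f\le\int_{B_5(z)}\overline f$. Equations (\ref{osc}) and (\ref{local}) therefore give $b(z)\le\frac12\int_{B_5(z)}(|\bA|+\gamma/2)$. The Cauchy--Schwarz inequality and $|\bA|\le1$ then give $\I[|\bA|b]\le\frac{25\pi}2(N+\delta/2)$. Thus
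\begin{equation}\label{HPsi}
\I[\rho(H-\Psi)^2]\le79N+41\delta .
\end{equation}

\subsection{The flux balance}

Equation (\ref{weak}) can be written as
\begin{equation}\label{balance}
\I[\bA\cdot\muT\overline{\rho\bp}\,]=\I[\rho\Psi(\bu\cdot\bp-\nu)]+\I[\rho(H-\Psi)(\bu\cdot\bp-\nu)] .
\end{equation}
We estimate the three terms in turn.

\begin{itemize}
\item \emph{The left side.} Split $\bp=\bu+(\bp-\bu)$. Since $\overline{\rho\bu}=-i\bA$, we have $\bA\cdot\muT\overline{\rho\bu}=mg|\bA|^2$. This is the gyrotropic flux. For the remainder, $|\overline{\rho(\bp-\bu)}|^2\le\overline\rho\;\overline{\rho|\bp-\bu|^2}$, and $\I[|\bA|^2\overline\rho\,]\le2N+\delta$ by Eq.~(\ref{local}) and $|\bA|\le1$. The left side is therefore at least
\begin{equation}
mgN-\sqrt{(2N+\delta)\varepsilon}.
\end{equation}

\item \emph{The first term on the right.} The field $\rho\Psi\bu$ is divergence free and tangent to the walls, because $\bu\cdot\nabla\Psi=0$. As in Eq.~(\ref{three}), it follows that $\I[\rho\Psi\,\bu\cdot\bp]=\I[\rho\Psi u_x]=\I[\rho\Psi|\bu|^2]$. Consequently,
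\begin{equation}
\I[\rho\Psi(\bu\cdot\bp-\nu)]=\I[\rho\Psi(1-\nu-|\bu-\be|^2)]\le(1-\nu)(1+\delta)=\delta .
\end{equation}

\item \emph{The second term on the right.} Let $\omega=|\bu-\be|+|\bp-\bu|$. Then $\I[\rho\omega^2]\le2Z$ and $|\bu\cdot\bp-\nu|\le(1-\nu)+2\omega+\omega^2$. Using $|H-\Psi|\le1$ and Eq.~(\ref{HPsi}), we find that this term is at most
\begin{equation}
\delta+2Z+2\sqrt{2Z(79N+41\delta)} .
\end{equation}
\end{itemize}

Since $\varepsilon,\delta\le Z$, these estimates combine to
\begin{equation}
mgN\le\sqrt{(2N+Z)Z}+4Z+2\sqrt{2Z(79N+41Z)} .
\end{equation}
If $Z\le N$, the right side is at most $(\sqrt3+4+2\sqrt{240})\sqrt{NZ}<37\sqrt{NZ}$, and so $Z\ge(mg/37)^2N$. If $Z>N$, the same conclusion is immediate. With Eq.~(\ref{Nlow}) and $37^2\cdot64<10^5$, this proves Eq.~(\ref{goal}) and the lower bound in Eq.~(\ref{main}).

\section{III. Exact solution for the scalloped track}

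\subsection{Steady state}

With $\zeta=\xi+i\eta$ and $z=x+iy$, the map in Eq.~(\ref{track}) is $z=\zeta+s\,e^{ik\zeta}/(ik)$. Its derivative $z'=1+se^{ik\zeta}$ has positive real part on the convex strip $0\le\eta\le h$. The map is therefore one-to-one and defines a track of period $\ell=2\pi/k$. Its area factor is
\begin{equation}
|z'|^2=1+s^2e^{-2k\eta}+2se^{-k\eta}\cos k\xi .
\end{equation}

Take $P\propto e^{-\kappa\eta}$ with $0<mg\kappa<1$. Then $S=\xi+g\eta$ up to a constant. The Cauchy--Riemann relation $\nabla\eta=i\nabla\xi$ gives $\bu=\nabla\xi$. This field is divergence free, tangent to the walls, and orthogonal to $\nabla P$. Equation (\ref{u}) holds, so $P$ is the stationary density.

Put $E_h=e^{-\kappa h}$ and define
\begin{equation}
\langle f\rangle_\zeta=\int_0^h d\eta\,\frac{\kappa e^{-\kappa\eta}}{1-E_h}\int_0^\ell\frac{d\xi}{\ell}\,f .
\end{equation}
Then $\E f=\langle|z'|^2f\rangle_\zeta/\langle|z'|^2\rangle_\zeta$. Since $|\bu|^2=|z'|^{-2}$, Eq.~(\ref{three}) gives $\nu=1/\langle|z'|^2\rangle_\zeta$, that is,
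\begin{equation}\label{deltas}
\delta=s^2\langle e^{-2k\eta}\rangle_\zeta=\frac{s^2\kappa}{\kappa+2k}\,\frac{1-E_he^{-2kh}}{1-E_h}.
\end{equation}
The matching condition (\ref{match}) is equivalent to $\nu=1-mg\kappa$, or $\nu\delta=mg\kappa$.

\subsection{The phase}

Below, derivatives are taken with respect to $(\xi,\eta)$. The mobility commutes with rotations, and $x-V=\xi+(g-\kappa)\eta$. Hence $|z'|^2L=m\nabla^2+(1-mg\kappa)\partial_\xi-m\kappa\partial_\eta$. The phase solves
\begin{equation}\label{cell}
m\nabla^2\phi+\nu\,\partial_\xi\phi-m\kappa\,\partial_\eta\phi=\nu|z'|^2,\qquad
\partial_\eta\phi+g\,\partial_\xi\phi=0\quad\text{at }\eta=0,h,
\end{equation}
and Eq.~(\ref{defs}) becomes $1+\varepsilon=\langle|\nabla\phi|^2\rangle_\zeta$. The operator has constant coefficients and the source has only two Fourier components in $\xi$. Thus
\begin{equation}
\phi=\xi+\phi_0(\eta)+\phi_1,\qquad \phi_1={\rm Re}\,[f(\eta)e^{ik\xi}],\qquad
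\varepsilon=\varepsilon_0+\varepsilon_1,
\end{equation}
with $\varepsilon_0=\langle\phi_0'^2\rangle_\zeta$ and $\varepsilon_1=\langle|\nabla\phi_1|^2\rangle_\zeta$. This proves Eq.~(\ref{exact}).

The zero mode obeys $m\phi_0''-m\kappa\phi_0'=\nu s^2e^{-2k\eta}$, with $\phi_0'=-g$ at both walls. Substitution and Eq.~(\ref{match}) show that
\begin{equation}\label{phi0}
\phi_0'=-g\big[b_1e^{-2k\eta}+b_2e^{-\kappa(h-\eta)}\big],\qquad
b_1=\frac{1-E_h}{1-E_he^{-2kh}},\qquad b_2=\frac{1-e^{-2kh}}{1-E_he^{-2kh}} .
\end{equation}
On a straight track the slope $\phi_0'$ equals $-g$ everywhere. Here the matching condition removes the constant term, and the slope survives only near the walls. Averaging the square of Eq.~(\ref{phi0}) gives Eq.~(\ref{eps0}) when terms containing $e^{-2kh}$ are dropped. Without any approximation, $0\le b_1,b_2\le1$ and $\langle e^{-2\kappa(h-\eta)}\rangle_\zeta=E_h$ imply
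\begin{equation}\label{eps0b}
\varepsilon_0\le2g^2\Big[\frac{\kappa}{4k(1-E_h)}+E_h\Big].
\end{equation}

For the oscillating mode, put $\vartheta=(2\nu s/k)e^{-k\eta}\sin k\xi$. The weak form of Eq.~(\ref{cell}) is
\begin{equation}
\langle H\,\partial_\xi(\phi_1-\vartheta)\rangle_\zeta=\langle\nabla H\cdot\muT\nabla\phi_1\rangle_\zeta .
\end{equation}
We take first $H=\phi_1$ and then $H=\vartheta$, and integrate by parts in $\xi$:
\begin{equation}\label{energy}
m\varepsilon_1=-\langle\phi_1\partial_\xi\vartheta\rangle_\zeta=\langle\vartheta\,\partial_\xi\phi_1\rangle_\zeta
=\langle\nabla\vartheta\cdot\muT\nabla\phi_1\rangle_\zeta\le\sqrt{m\varepsilon_1\langle|\nabla\vartheta|^2\rangle_\zeta}\,.
\end{equation}
Since $\langle|\nabla\vartheta|^2\rangle_\zeta=4\nu^2\delta=4\nu mg\kappa$, we obtain
\begin{equation}\label{eps1b}
\varepsilon_1\le4\nu g\kappa\le4g\kappa .
\end{equation}

\subsection{The upper bound}

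Choose $k=1/(8mg)$, so that $k\ge1/4$. For $0<\kappa\le1/4$, choose $h=\kappa^{-1}\ln(1/\kappa)$, so that $E_h=\kappa$. Then $mg\kappa\le1/8$, and Eq.~(\ref{match}) gives $s^2\le3/7$. The track is thus admissible. Equations (\ref{eps0b}) and (\ref{eps1b}) give $\varepsilon\le(6g^2+4g)\kappa$. Also, $\nu^{-2}\le64/49$ and $\nu^{-2}-1=\delta(2+\delta)\le\frac{120}{49}g\kappa$. Therefore
\begin{equation}\label{upper}
Q/m-1=\varepsilon\,\nu^{-2}+(\nu^{-2}-1)\le8g(1+g)\kappa .
\end{equation}

The steady-state density of $\eta$ is the weight in $\langle\cdot\rangle_\zeta$ multiplied by $\nu(1+s^2e^{-2k\eta})\le2$. Hence $\E\eta^2\le2\langle\eta^2\rangle_\zeta\le4/\kappa^2$. Since $|y-\eta|\le1/k\le1/\kappa$, the transverse spread is at most $3/\kappa$.

For $w\ge12$, take $\kappa=3/w$. Equation (\ref{upper}) gives $Q/m-1\le24g(1+g)/w\le26g(1+g)/(1+w)$. For $w<12$, a sufficiently narrow straight track has $Q/m-1=g^2\le13g^2/(1+w)$. This proves the upper bound in Eq.~(\ref{main}).

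The full width of the scalloped track is at most $h+2/k\le h+8$. For large $W$, the choice $\kappa=(\ln W)/W$ fits it into a strip of width $W$ and gives $Q/m-1\le8g(1+g)(\ln W)/W$. Conversely, any track in such a strip has $w\le W/2$, so Eq.~(\ref{goal}) bounds its excess from below by a multiple of $1/(1+W)$.

\section{IV. Evaluation for typical racetrack parameters}

The estimate (\ref{eps1b}) is generous, so we compute $\varepsilon_1$ explicitly. The amplitude $f$ satisfies
\begin{equation}
m(f''-\kappa f'-k^2f)+ik\nu f=2\nu se^{-k\eta},\qquad f'+igkf=0\quad\text{at }\eta=0,h .
\end{equation}
Its solution is
\begin{equation}
f=\frac{2\nu s}{k(m\kappa+i\nu)}\Big[e^{-k\eta}+c_1e^{-q\eta}+c_2e^{-(q+\kappa)(h-\eta)}\Big],\qquad
q=-\frac\kappa2+\sqrt{\frac{\kappa^2}4+k^2-\frac{ik\nu}{m}},
\end{equation}
where the root has positive real part and the two boundary conditions fix $c_1$ and $c_2$. In the example below ${\rm Re}\,q>k$, so $c_2=O(e^{-kh})$ and $c_1=-k(1-ig)/(q-igk)+O(e^{-2kh})$. The first equality in Eq.~(\ref{energy}) reads $m\varepsilon_1=-\nu s\,{\rm Re}\langle fe^{-k\eta}\rangle_\zeta$. With Eq.~(\ref{deltas}), it gives
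\begin{equation}\label{eps1}
\varepsilon_1=-\frac{2\nu g\kappa}{k}\,{\rm Re}\left\{\frac1{m\kappa+i\nu}\left[1-\frac{k(\kappa+2k)(1-ig)}{(\kappa+k+q)(q-igk)}\right]\right\}+O(e^{-2kh}).
\end{equation}

Reference \cite{HBC} uses $G=4.29\times10^{-14}$ kg/s, $D=6.17\times10^{-14}$ kg/s, $\alpha=\beta=0.3$, $E_{\rm ex}/E_F=1/5$, $U=0.5$ V, $T=300$ K, and $v_0=64.4$ m/s. These values give
\begin{equation}
g=2.318,\qquad m=0.1569,\qquad \Theta=74.7\ {\rm meV},\qquad F=1.19\ {\rm pN},\qquad \lambda=10.04\ {\rm nm}.
\end{equation}
Then $\mathcal D=1.0\times10^{-7}$ m$^2$/s, and the mean time for free diffusion to reach an edge at $\pm a=\pm75$ nm is $a^2/(2\mathcal D)=28$ ns.

We choose $k=1/2$, $\kappa=1/4$, and $h=13.5$, without attempting to optimize. The neglected terms are of order $e^{-2kh}\approx10^{-6}$. The formulas above give
\begin{equation}
\nu=0.909,\qquad s=0.695,\qquad q=1.135-1.149\,i,\qquad \varepsilon_0=0.852,\qquad \varepsilon_1=0.232,
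\end{equation}
and hence
\begin{equation}
Q=0.1569\times2.084/0.909^2=0.396 .
\end{equation}
The scallops have period $2\pi\lambda/k=126$ nm and amplitude $s\lambda/k=14$ nm. The region accessible to the skyrmion center has full width $14.9\lambda\approx150$ nm.

\end{document}
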